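\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Obs}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathsf K}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\CPre}{\mathsf{CPre}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Buchi}{\mathsf{Buchi}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\sink}{\mathsf{sink}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\head}[1]{\medskip\noindent\emph{#1}}

\title[Short proofs for games with imperfect information]{Short Proofs for Omega-Regular Games with Imperfect Information}
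\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chatterjee, Doyen, Henzinger and Raskin showed that games of imperfect information can be solved by fixed-point computations, both for sure winning with $\omega$-regular objectives and for winning with probability~1 with B\"uchi objectives, and that their algorithms are optimal. We give short proofs of these results. The main observation is that a player wins a B\"uchi objective with probability~1 exactly when she wins a game in which she sees the state, but her opponent may finitely often replace it by another state consistent with the observations. This is an ordinary B\"uchi game, without probabilities or hidden information, and its textbook solution is the known algorithm. For sure winning, the antichain algorithm is justified by a single lattice homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

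A controller that sees only part of the state of a plant is modeled by a player with imperfect information in a game on a graph. She wins \emph{surely} if all plays consistent with her strategy meet the objective. She \emph{almost wins} if the objective is met with probability~1 against every opponent. The two notions differ already for reachability, because an opponent cannot predict a random choice.

The main result of Chatterjee, Doyen, Henzinger and Raskin~\cite{CDHR07} has two parts. Sure winning for an $\omega$-regular objective is decided by evaluating the perfect-information fixed-point formula on antichains of state sets. Almost winning for a B\"uchi objective is decided in {\sc Exptime} by another fixed-point formula, and needs no memory beyond the current knowledge, that is, the set of states the game may be in. We prove both parts (Theorems~\ref{thm:sure} and~\ref{thm:almost} and their corollaries) and the matching lower bounds (Theorem~\ref{thm:lower}).

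The new idea concerns almost winning. We show Player~1 a \emph{token} that stands for the current state. In exchange, Player~2 may make the token \emph{jump} to any state consistent with the observations, and he loses if he does so infinitely often. This is one finite B\"uchi game of perfect information. If Player~1 wins it, she almost wins the original game by guessing where the token is. If Player~2 wins it, he waits until his last jump and then replaces the past by a real path with the same observations.

These two arguments are the whole proof. The proof in~\cite{CDHR07} translates strategies and probability measures between two structures, shows that almost-winning strategies use only letters that preserve the almost-winning set, ranks this set, and identifies it with a fixed point by two inclusions. We need none of these steps. The only results we import for the upper bounds are classical facts about games with neither hidden information nor probabilities.

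For sure winning we keep the subset construction and K\"onig's lemma, as in~\cite{CDHR07}, and simplify the passage to antichains. Rather than prove that fixed points are downward closed and then compare their maximal elements, we map antichains \emph{into} the subset game by a map that visibly preserves every operation.

Section~2 fixes the definitions. Sections~3 and~4 treat sure winning and almost winning, and Section~5 proves the lower bounds.

\head{Related work.}
The subset construction and the idea of the hardness proof are due to Reif~\cite{Reif84}, and the antichain lattice to De~Wulf, Doyen and Raskin~\cite{DDR06}. Pairs of a knowledge set and a state, and uniform play over a set of letters that depends on the knowledge, come from~\cite{CDHR07}; see also the exposition~\cite{DR11}. Later proofs cover more general settings. Those of Bertrand, Genest and Gimbert~\cite{BGG17}, for two partially informed players, and of Carayol, L\"oding and Serre~\cite{CLS18}, for deterministic strategies in stochastic games, compute a fixed point over knowledge sets and solve a positive-winning problem at each stage. Chatterjee and Doyen~\cite{CD14} treat deterministic strategies by a rank argument.

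The closest precedents for our method are the reductions that replace probability by a fairness condition, due to Jurdzi\'nski, Kupferman and Henzinger~\cite{JKH02} for concurrent games and to Chatterjee, Jurdzi\'nski and Henzinger~\cite{CJH03} for turn-based stochastic games. In both, the players see the state. The extension to partial observation in~\cite{CDNV14} concerns finite-memory strategies, and passes through three-player games of imperfect information and alternating tree automata. A token that may be relocated finitely often appears, for a different purpose, in the Joker game of Kuperberg and Skrzypczak~\cite{KS15}. We know of no earlier use of the game of Section~4.

\section{Definitions}

A \emph{game structure} $G=\langle L,\ell_0,\Sigma,\Delta,\Obs,\gamma\rangle$ has a finite set $L$ of states, an initial state $\ell_0$, a finite alphabet $\Sigma$, and transitions $\Delta\subseteq L\times\Sigma\times L$. Every state has a successor under every letter. The nonempty sets $\gamma(o)$, for observations $o\in\Obs$, partition $L$. We write $\obs(\ell)$ for the observation of $\ell$, and $\Post_\sigma(s)$ for the set of $\sigma$-successors of the states in $s\subseteq L$. A \emph{cell} is a nonempty subset of some $\gamma(o)$.

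\head{Plays and strategies.}
In each round Player~1 (she) names a letter, and Player~2 (he) picks a successor under that letter. The \emph{trace} of a finite or infinite path $\ell_0\sigma_0\ell_1\dots$ is obtained by replacing each state by its observation. An \emph{observation-based strategy} $\alpha$ for Player~1 maps finite traces to probability distributions on $\Sigma$. It is \emph{deterministic} if each distribution is concentrated on one letter. A path \emph{follows} $\alpha$ if each of its letters has positive probability under $\alpha$ given the preceding trace. Player~2 sees the whole path and the current letter, and may randomize. As in the definition in~\cite{CDHR07}, Player~1 remembers her own letters; this matters for almost winning~\cite{CD14}.

\head{Objectives.}
An \emph{objective} is a set $\phi$ of infinite traces. Given $\T\subseteq\Obs$, a state is a \emph{target} if its observation is in $\T$. The objective $\Reach(\T)$ asks for one visit to a target, and $\Buchi(\T)$ for infinitely many. Given priorities $p:\Obs\to\{0,\dots,d\}$, the \emph{parity} objective asks that the least priority seen infinitely often be even.

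\head{Sure winning and almost winning.}
A cell $s$ is \emph{sure winning} for $\phi$ if there is a deterministic observation-based $\alpha$ such that every infinite path that starts in $s$ and follows $\alpha$ has its trace in $\phi$. It is \emph{almost winning} if some observation-based $\alpha$ gives $\phi$ probability~1 from every state of $s$ against every strategy of Player~2. A state $\ell$ is sure or almost winning if the cell $\{\ell\}$ is.

\head{Perfect information.}
An \emph{arena} is a finite set of positions with $\Sigma$-labeled moves, at least one for each position and letter. Rounds are played as above, but both players see everything. If the positions are labeled by observations, then paths in the arena have traces. The $\mu$-calculus formulas are
\[
\psi::= o\mid x\mid\psi\vee\psi\mid\psi\wedge\psi\mid\pre(\psi)\mid\mu x.\psi\mid\nu x.\psi .
\]
In a labeled arena they denote sets of positions. The atom $o$ denotes the positions labeled $o$. The operator $\pre$ denotes $\CPre$, where $\CPre(X)$ is the set of positions at which, for some $\sigma$, all $\sigma$-moves end in $X$. A closed formula is \emph{characteristic} for $\phi$ if, in every labeled arena, it denotes the positions from which Player~1 can force a trace in $\phi$. We use two standard facts.

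\begin{fact}[\cite{AHM01,EJ91}]\label{fact:mu}
Every $\omega$-regular condition on the sequence of observations has a characteristic formula. For a parity objective one can take
\[
\nu x_0.\,\mu x_1.\,\nu x_2\cdots x_d.\ \bigvee_{o\in\Obs}\big(o\wedge\pre(x_{p(o)})\big).
\]
\end{fact}

An $\omega$-regular objective that also mentions letters is brought to this form by recording the last letter in the state and in its observation.

\begin{fact}[B\"uchi games; see \cite{EJ91,GTW02}]\label{fact:buchi}
Mark some moves of an arena, and let Player~1 win the plays with infinitely many marked moves. Put $W=\nu Y.\mu X.F(Y,X)$, where
\[
F(Y,X)=\{q\mid\exists\sigma:\text{ all marked $\sigma$-moves from $q$ end in $Y$, and all unmarked ones in $X$}\}.
\]
Player~1 has a map $f:W\to\Sigma$ such that every play that starts in $W$ and follows $f$ stays in $W$ and is won by her. From every position outside $W$, Player~2 has a deterministic winning strategy.
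\end{fact}

\section{Sure Winning}

\subsection{Subset construction}

The positions of the arena $G^\K$ are the cells, each labeled by its observation. The $\sigma$-moves from $s$ lead to the nonempty sets of the form $\Post_\sigma(s)\cap\gamma(o)$. A path of $G^\K$ is determined by its first cell and its trace.

Fix a cell $s_0$. A path $\ell_0\sigma_0\ell_1\dots$ of $G$ that starts in $s_0$ gives a path of $G^\K$ with the same trace, by $s_{i+1}=\Post_{\sigma_i}(s_i)\cap\gamma(\obs(\ell_{i+1}))$. We have $\ell_i\in s_i$, and we call $s_i$ the \emph{knowledge} in round~$i$. The converse is the following lemma.

\begin{lem}\label{lem:lift}
Let $\pi$ be a path of $G^\K$ from $s_0$. Some path of $G$ starts in $s_0$ and has the same trace as $\pi$. If $\pi$ is finite, this path can be chosen to end in any given state of the last cell of $\pi$.
\end{lem}

\begin{proof}
Write $\pi=s_0\sigma_0s_1\dots$. Every state of $s_{i+1}$ has a $\sigma_i$-predecessor in $s_i$. Walking backward from any state of $s_n$ gives a path $\ell_0\sigma_0\dots\ell_n$ with $\ell_i\in s_i$ for all $i$. If $\pi$ is infinite, there are such paths of every length, and K\"onig's lemma gives an infinite one.
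\end{proof}

\subsection{The $\mu$-calculus on antichains}

For a family $q$ of subsets of $L$, let $\up q$ be the set of its maximal nonempty members. Let $\A$ be the set of antichains of nonempty subsets of $L$, where $q\sqsubseteq q'$ if every member of $q$ is contained in a member of $q'$. This is a finite lattice with bottom $\emptyset$, top $\{L\}$, and
\[
q\sqcup q'=\up{q\cup q'},\qquad q\sqcap q'=\up{\{u\cap u'\mid u\in q,\ u'\in q'\}}.
\]
Formulas are interpreted in $\A$ by reading $o$ as $\{\gamma(o)\}$, and $\pre$ as the monotone operator $\up{\CPre}(q)=\up{\{s\subseteq L\mid P_q(s)\}}$, where
\[
P_q(s)\quad\text{means}\quad\exists\sigma\in\Sigma\ \ \forall o\in\Obs\ \ \exists u\in q:\ \Post_\sigma(s)\cap\gamma(o)\subseteq u .
\]
We write $\sem\psi^\A$ and $\sem\psi^\K$ for the values of $\psi$ in $\A$ and in $G^\K$. For $q\in\A$, let $h(q)$ be the set of cells contained in some member of $q$.

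\begin{lem}\label{lem:hom}
For every closed formula $\psi$ we have $h(\sem\psi^\A)=\sem\psi^\K$.
\end{lem}

\begin{proof}
By the definitions, $h$ preserves bottom, top, joins, meets and atoms. It also preserves $\pre$. Indeed, $P_q$ passes to subsets, so a cell $s$ is in $h(\up{\CPre}(q))$ iff $P_q(s)$ holds. For each $\sigma$, at least one of the sets $\Post_\sigma(s)\cap\gamma(o)$ is nonempty, so the empty ones add no constraint to $P_q(s)$. The nonempty ones are the $\sigma$-successors of $s$ in $G^\K$. Thus $P_q(s)$ says that $s\in\CPre(h(q))$.

In both lattices a fixed point is reached by finitely many iterations from bottom or top. Hence, by induction on formulas, $h$ maps the value of a formula under a valuation $\mathcal E$ to its value under $h\circ\mathcal E$.
\end{proof}

\begin{thm}[Sure winning by antichains]\label{thm:sure}
Let $\psi$ be a characteristic formula of an objective $\phi$. A cell $s$ is sure winning for $\phi$ iff $\{s\}\sqsubseteq\sem\psi^\A$. In particular, this decides sure winning from $\ell_0$ for every $\omega$-regular objective.
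\end{thm}

\begin{proof}
A path of $G^\K$ from $s$ is determined by its trace, so in both $G$ and $G^\K$ a deterministic strategy of Player~1 from $s$ is a map from traces to letters. By Lemma~\ref{lem:lift} and the remark before it, the two games have the same infinite traces from $s$. So the same maps win in both. Hence the sure-winning cells are those in $\sem\psi^\K$, which equals $h(\sem\psi^\A)$.
\end{proof}

The evaluation does not construct $G^\K$, since the definition of $P_q$ gives
\[
\up{\CPre}(q)=\bigsqcup_{\sigma\in\Sigma}\ \bigsqcap_{o\in\Obs}\ \big\lceil\big\{\,\{\ell\mid\Post_\sigma(\{\ell\})\cap\gamma(o)\subseteq u\}\ \big|\ u\in q\,\big\}\big\rceil .
\]

\begin{cor}
Sure winning for parity objectives is decidable in {\sc Exptime}.
\end{cor}

\begin{proof}
After renumbering the priorities, $d\le 2|L|$. Chains in $\A$ have at most $2^{|L|}$ elements, and each operation takes time $|\Sigma|\,2^{O(|L|)}$. So the $d+1$ nested iterations of the formula in Fact~\ref{fact:mu} take time $|\Sigma|\,2^{O(|L|^2)}$.
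\end{proof}

\section{Almost Winning}

Fix an objective $\Buchi(\T)$. Reachability is the special case in which the targets are made absorbing.

\subsection{The jump game}

The arena $J$ is $G^\K$ with a token on one state of the current cell. Its set of positions is $Q=\{(s,t)\mid s\text{ a cell},\ t\in s\}$. There is a $\sigma$-move from $(s,t)$ to $(s',t')\in Q$ whenever $G^\K$ has a $\sigma$-move from $s$ to $s'$. Thus \emph{the positions that Player~2 can move to do not depend on the token}. The move is a \emph{jump} if $(t,\sigma,t')\notin\Delta$. It is \emph{marked} if it is a jump or $t$ is a target. Player~1 wins the plays with infinitely many marked moves. Let $W$ and $f$ be given by Fact~\ref{fact:buchi}. The trace of a play of $J$ is the trace of its sequence of cells and letters.

\begin{exa}
Let $\Sigma=\{a,b\}$, and let $\ell_a$ and $\ell_b$ share an observation. From $\ell_x$, the letter $x$ leads to an absorbing target, and the other letter leads to $\ell_a$ or $\ell_b$. The cell $\{\ell_a,\ell_b\}$ is not sure winning, because any fixed sequence of letters can be wrong in every round. In $J$, Player~1 plays $x$ when the token is on $\ell_x$. Player~2 must then enter the target or jump forever, and he loses either way.
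\end{exa}

\subsection{Almost winning for B\"uchi objectives}

For a cell $s$, put $A(s)=\{f(s,t)\mid(s,t)\in W\}$. Let $\alpha_s$ be the observation-based strategy that tracks the knowledge $s_0=s,s_1,\dots$ and in round $i$ draws a letter uniformly from $A(s_i)$, or from $\Sigma$ if $A(s_i)$ is empty.

\begin{lem}\label{lem:guess}
If $(s,t)\in W$, then $\alpha_s$ is almost winning from $s$.
\end{lem}

\begin{proof}
Let $\ell_0\sigma_0\ell_1\dots$ start in $s$ and follow $\alpha_s$. The pairs $(s_i,\ell_i)$ form a play of $J$ without jumps. If $A(s_i)\ne\emptyset$, then $\sigma_i=f(s_i,t')$ for some $(s_i,t')\in W$. This position has a $\sigma_i$-move to $(s_{i+1},\ell_{i+1})$, so $(s_{i+1},\ell_{i+1})\in W$ and $A(s_{i+1})\neq\emptyset$. As $A(s_0)\ne\emptyset$, we get $(s_i,\ell_i)\in W$ for all $i\ge1$.

Call a round $i\ge1$ \emph{lucky} if $\sigma_i=f(s_i,\ell_i)$. Whatever happened before, a round is lucky with probability at least $1/|\Sigma|$. Let $N=|Q|$. Any $N$ consecutive lucky rounds visit a target. Otherwise they contain a cycle of unmarked moves in $W$ that follows $f$, and Player~2 beats $f$ by repeating it.

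So, after any nonempty sequence of rounds and against any strategy of Player~2, the next $N$ rounds visit a target with probability at least $\varepsilon=|\Sigma|^{-N}$. For each $n\ge 1$, the probability of seeing no target after round $n$ is therefore at most $(1-\varepsilon)^k$ for every $k$, hence zero.
\end{proof}

\begin{lem}\label{lem:rewrite}
If $(s,t)\in Q\setminus W$, then $s$ is not almost winning.
\end{lem}

\begin{proof}
Let $g$ be a winning strategy of Player~2 in $J$ from $(s,t)$, and let $\alpha$ be any observation-based strategy. Call a finite play of $J$ from $(s,t)$ \emph{admissible} if it follows both $g$ and $\alpha$. There is an admissible play $\pi$ such that no admissible extension of $\pi$ has a further marked move. Otherwise, repeated extension would give an infinite play that follows $g$ and has infinitely many marked moves.

By Lemma~\ref{lem:lift}, some path $\rho$ of $G$ starts in $s$, has the same trace as $\pi$, and ends in the state that carries the token at the end of $\pi$. Start $G$ in the first state of $\rho$, and let Player~2 reproduce $\rho$ as long as Player~1 plays its letters. Since $\rho$ follows $\alpha$, it is completed with positive probability.

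From then on, Player~2 extends $\pi$ by answering each letter with $g$, and copies the moves of the token to $G$. The two plays keep the same trace, so the extensions of $\pi$ are admissible and their new moves are unmarked. Hence each copied move is a transition of $G$, and no target is visited again. Thus $\alpha$ loses with positive probability.
\end{proof}

Together, the two lemmas give the following theorem.

\begin{thm}[Almost winning by the jump game]\label{thm:almost}
For every $(s,t)\in Q$, the cell $s$ is almost winning for $\Buchi(\T)$ iff $(s,t)\in W=\nu Y.\mu X.F(Y,X)$. In that case Player~1 almost wins with $\alpha_s$, whose choice in each round depends only on the current knowledge. \qed
\end{thm}

\begin{cor}
Almost winning for B\"uchi objectives is decidable in {\sc Exptime}.
\end{cor}

\begin{proof}
We have $|Q|\le|L|\,2^{|L|}$, and $W$ is computed with $O(|Q|^2)$ evaluations of $F$.
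\end{proof}

\noindent\emph{Symbolic algorithm.}
Theorem~\ref{thm:almost} also gives the results in the form stated in~\cite{CDHR07}. The structure $H$ of that paper is $J$ without its jumps, and $\alpha_s$ is an equivalence-preserving positional strategy in $H$. The condition $\sigma\in\mathsf{Allow}([q]_\approx,Y)$ used there says that all $\sigma$-moves of $J$ from $q$ end in $Y$. So, in the notation of that paper, for $X\subseteq Y$,
\[
\mathsf{Apre}(Y,X)\cup\big(B_\T\cap\mathsf{Spre}(Y)\big)=Y\cap F(Y,X).
\]
The intersection with $Y$ has no effect on the computation: the outer iterates decrease, so the inner iterates for $Y$ already lie in $Y$. The formula of~\cite{CDHR07} therefore computes $W$.

Finally, put $(s,t)\preceq(u,t)$ if $s\subseteq u$. In this case each $\sigma$-move from $(s,t)$ to $(s',t')$ is matched by a $\sigma$-move from $(u,t)$ to some $(u',t')\succeq(s',t')$, and both are marked or both unmarked. Hence $F$ preserves downward-closed sets, and every iterate can be stored as the antichain of its maximal elements.

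\section{Lower Bounds}

We use Reif's device of a secretly monitored tape square~\cite{Reif84}. The jump game handles randomized strategies.

\head{Alternating machines.}
By~\cite{CKS81}, some alternating Turing machine $M$ with polynomial space has an {\sc Exptime}-hard language. We may assume that each step has the following form. An existential player picks a bit $i$, and then a universal player picks a bit $j$. In control state $r$, reading $a$, the machine applies $\delta(r,a,i,j)=(r',b,e)$: it enters $r'$, writes $b$, and moves its head by $e$. A machine with binary branching takes this form by ignoring one of the two bits and looping when it halts. The input $w$ is accepted iff the existential player can force an accepting control state. Otherwise the universal player can avoid these states forever. Let $m$ be the space bound for $w$.

\head{Reduction.}
The states of the game are $\init$, an absorbing state $\sink$, and the tuples $(r,x,j,k,c)$. Here $r$ is the control state, $x\le m$ the head position, $j$ the last universal bit, $k\le m$ the monitored square, and $c$ its content. Player~1 observes $(r,x,j)$, and $\init$ and $\sink$ have observations of their own. A letter $(a,i)$ consists of a claim about the symbol under the head and an existential bit. The tuples with $r$ accepting are the targets, and they are absorbing, so $\Reach(\T)$ and $\Buchi(\T)$ agree on all paths. The other transitions are as follows.
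\begin{itemize}
\item From $\init$, every letter leads to $(r_0,1,0,k,c)$ for each $k$, where $r_0$ is the initial control state and $c$ is the initial content of square $k$.
\item From $(r,x,j,k,c)$, the letter $(a,i)$ leads to $\sink$ if $k=x$ and $a\ne c$.
\item Otherwise, for each bit $j'$, it leads to $(r',x',j',k,c')$. Here $\delta(r,a,i,j')=(r',b,e)$, the position $x'$ is $x+e$ clipped to $\{1,\dots,m\}$, and $c'$ is $b$ if $k=x$ and $c$ otherwise.
\end{itemize}
The game is built in time polynomial in $|w|$.

\begin{thm}[Lower bounds]\label{thm:lower}
Sure winning and almost winning for reachability objectives are both {\sc Exptime}-hard.
\end{thm}

\begin{proof}
As long as Player~1's claims are true, the trace determines a computation of $M$ on $w$, and the knowledge consists of one tuple for each square $k$, with its correct content.

If $M$ accepts $w$, Player~1 makes true claims and chooses her bits by the winning existential strategy. So $\init$ is sure winning, hence almost winning.

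If $M$ does not accept $w$, Player~2 plays in $J$ as follows. While the claims are true, he moves the token along transitions of the game, choosing his bits so as to avoid acceptance. At the first false claim he moves the token to $\sink$. This is possible because the knowledge contains the tuple with $k=x$. At most one move is marked, so he wins $J$. By Lemma~\ref{lem:rewrite}, $\init$ is not almost winning, hence not sure winning.
\end{proof}

\end{document}
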